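\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}

\title{Simpler proofs for coalescing-branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a coalescing-branching random walk, or \emph{cobra walk}, every active
vertex names two random neighbors, and the named vertices form the next active
set. Mitzenmacher, Rajaraman, and Roche bounded the cover time of this process
by $O(n^{11/4}\log n)$ on connected $n$-vertex graphs, by $O(n)$ on the grid
$[0,n]^d$ for fixed $d$, and by $O(d^4\phi^{-2}\log^2 n)$ on $d$-regular graphs
of conductance $\phi$.

We give short, self-contained proofs of all three bounds, based on one
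elementary inequality for the probability of missing a target vertex. Summing
the inequality over the vertices bounds the cover time of a graph with $m$ edges
by $O(m\log n)$. Summing it with geometric weights gives the bound for grids.
Combining it with one mean and variance calculation gives
$O(\phi^{-1}\log^2 n)$ for regular graphs of any degree.
\end{abstract}

\section{Introduction}

A random walk is a cheap way to carry a message through a network, since a
vertex needs no memory and only forwards what it receives. It can also be slow.
The cover time, which is the expected number of steps before every vertex has
seen the message, can be of order $n^3$ on a graph with $n$
vertices~\cite{Feige}.

Dutta, Pandurangan, Rajaraman, and Roche~\cite{DPRR} proposed the
\emph{cobra walk} as a faster alternative, and as a model of an infection that
confers no immunity. A vertex holding the message forwards it to two random
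neighbors and then forgets it. Copies that reach the same vertex in the same
step merge. The merging makes the copies dependent, and so cobra walks are
usually analyzed through some other process, such as a biased walk or a system
of interacting walks. Our purpose is to show that most of this work can be
replaced by a direct calculation with hitting probabilities.

\subsection{Our Results and Techniques}

Mitzenmacher, Rajaraman, and Roche~\cite{MRR} proved three principal bounds. We
prove each of them in the same or a stronger form, both in expectation and with
high probability.
\begin{itemize}
\item On a connected graph with $n$ vertices and $m$ edges, all hitting times
are at most $4m$ and the cover time is $O(m\log n)$
(Theorem~\ref{thm:general}). This implies the hitting and cover time bounds
$O(n^{11/4})$ and $O(n^{11/4}\log n)$ of~\cite{MRR}, and also their bounds
$O(n^{2-1/d})$ and $O(n^{2-1/d}\log n)$ for regular graphs of fixed degree $d$.
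\item On the grid $[0,n]^d$ with $d$ fixed, the cover time is $O(n)$
(Corollary~\ref{cor:grid}). The proof uses only that balls in the grid grow
slowly.
\item On a $d$-regular graph of conductance $\phi$, the cover time is
$O(\phi^{-1}\log^2 n)$ with an absolute constant (Theorem~\ref{thm:cond}). As
$\phi\le1$, this implies the bound $O(d^4\phi^{-2}\log^2 n)$ of~\cite{MRR}.
\end{itemize}
The contribution lies in the proofs. Bounds at least as good as the first and
the third are known, as we describe below.

Let $q_t(x)$ be the probability that a cobra walk started at $x$ has not reached
a fixed target by time $t$. We show that
\[
\sum_{xy\in E}|q_t(x)-q_t(y)|\;\le\;2\sum_{x\in V}\deg(x)\bigl(q_t(x)-q_{t+1}(x)\bigr).
\]
The left side is at least $\max_x q_t(x)$, because $q_t$ vanishes at the target.
The right side telescopes in $t$. This is the whole argument for general graphs,
and it is contained in Lemmas~\ref{lem:step} and~\ref{lem:key} and
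Theorem~\ref{thm:general}. It needs no auxiliary process, no stationary
distribution or return time formula, and no version of Matthews' theorem. The
same is true of the argument for grids. For the conductance bound we also use
the dual process of Cooper, Radzik, and Rivera~\cite{CRR16}, and we prove what
we need about it.

\subsection{Background and Related Work}

\noindent{\bf Cobra walks.}
The three proofs in~\cite{MRR} use three different methods. For general graphs,
the cobra walk is compared with a biased walk, whose return times are estimated
using a Metropolis chain and weighted shortest paths. For grids, the coordinates
of one pebble are tracked through a sequence of shrinking scales. For
conductance, a dominating particle system is analyzed through a directed chain
on pairs of vertices. From that paper we keep the idea of following the better
of a pebble's two children.

\smallskip
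\noindent{\bf The dual epidemic.}
Cooper, Radzik, and Rivera~\cite{CRR16} observed that reversing time turns a
cobra walk into an epidemic with a permanently infected source, and computed the
expected growth of the infected set. They later obtained the cover time bounds
$O(m\log n)$ and $O(m+d_{\max}^2\log n)$ for general graphs~\cite{CRR19}.
Berenbrink, Giakkoupis, and Kling~\cite{BGK} proved the tight bound
$O(\phi^{-1}\log n)$ for regular graphs, which is better than
Theorem~\ref{thm:cond} by a factor of $\log n$. Measuring progress by total
degree comes from this line of work: our sum $\sum_x\deg(x)q_t(x)$ is the
expected total degree of the uninfected set, although we use the epidemic itself
only in Lemma~\ref{lem:many}. We claim no priority for the duality or the growth
estimates in that lemma. We combine them using a logarithmic potential, which
avoids concentration bounds and a separate phase for very small sets.

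\smallskip
\noindent{\bf Controlled random walks.}
The closest short proof that we know is due to Georgakopoulos, Haslegrave,
Sauerwald, and Sylvester~\cite{GHSS}. They consider a single walk whose
controller picks one of two random neighbors, and bound its hitting times by
$3m$. A cobra walk contains such a walk, so the bound carries over. They first
show that the controller can emulate a reversible walk with geometric edge
weights. They then contract the graph at each distance from the target, apply
the return time formula to each contracted graph, and add the results. They also
show that hitting times on grids are proportional to the diameter. Bukh and
Dubroff~\cite{BD} use a similar emulation for the biased walks of Azar et
al.~\cite{ABKLP}, and treat graphs of slow growth. Our weights in
Section~\ref{sec:grid} come from these papers, and our parameter $K$ is
essentially the growth parameter of~\cite{BD}. Lemma~\ref{lem:key} replaces the
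emulation, the contractions, and the return times. It gives $4m$ in place of
$3m$, but it also gives directly the exponential tails needed for cover times.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a finite connected simple graph with $m\ge1$ edges. We
put $n=|V|$, except when discussing the grid $[0,n]^d$. We write $N(x)$ for the
set of neighbors of $x$, and $a^+=\max\{a,0\}$.

For each vertex $x$ and each step $t\ge1$, draw two \emph{arrows} from $x$ to
uniformly random neighbors, with all arrows independent. The \textbf{cobra walk}
(the $2$-cobra walk of~\cite{MRR}) starts from a nonempty active set $S_0$, and
$S_t$ is the set of heads of the step-$t$ arrows that leave $S_{t-1}$. The
active set is never empty, and enlarging $S_0$ can only enlarge each $S_t$. For
$S_0=\{u\}$, the \textbf{hitting time} $H(u,v)$ is the expectation of the first
$t$ with $v\in S_t$, and $\tau_u$ is the first $t$ with
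$S_0\cup\dots\cup S_t=V$. The \textbf{cover time} is $\max_u\E\tau_u$.

Each of our proofs ends with an estimate of the form
\begin{equation}\label{eq:tail}
\Pr[\tau_u>t]\le Be^{-t/L}\qquad\text{for all $u\in V$ and all integers $t\ge0$,}
\end{equation}
where $L\ge1$ and $B\ge|V|$. Summing $\min\{1,Be^{-t/L}\}$ over $t$ shows that
the cover time is then $O(L\log B)$. The same bound holds with high probability,
since $\tau_u$ exceeds $\lceil(c+1)L\ln B\rceil$ with probability at most
$|V|^{-c}$ for every $c>0$.

Given a target vertex $v$, define
\[
q_t(x)=\Pr\bigl[\,v\notin S_0\cup\dots\cup S_t \bigm| S_0=\{x\}\,\bigr].
\]
Then $q_t(v)=0$ and $H(u,v)=\sum_{t\ge0}q_t(u)$. Let $Y_x$ and $Z_x$ denote
independent uniformly random neighbors of $x$.

\begin{lemma}\label{lem:step}
The functions $f=q_t$ and $g=q_{t+1}$ satisfy
\begin{equation}\label{eq:step}
g(x)\le f(x)\quad\text{and}\quad g(x)\le\E\min\{f(Y_x),f(Z_x)\}
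\qquad\text{for all }x\in V.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is immediate. For the second, condition on the heads $y,z$
of the first two arrows from $x$. The rest of the walk contains a cobra walk
from $y$ and a cobra walk from $z$. It therefore misses $v$ for $t$ more steps
with probability at most $\min\{q_t(y),q_t(z)\}$.
\end{proof}

The next lemma is our main tool.

\begin{lemma}\label{lem:key}
Suppose that $f,g:V\to\mathbb R$ satisfy~\eqref{eq:step}. Then for every vertex
$x$,
\begin{equation}\label{eq:local}
\sum_{y\in N(x)}\Bigl[\bigl(f(x)-f(y)\bigr)^++\bigl(f(x)-f(y)\bigr)\Bigr]
\le2\deg(x)\bigl(f(x)-g(x)\bigr),
\end{equation}
and consequently
\begin{equation}\label{eq:global}
\sum_{xy\in E}|f(x)-f(y)|\le2\sum_{x\in V}\deg(x)\bigl(f(x)-g(x)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write $Y=Y_x$, $Z=Z_x$, and $\bar f=\E f(Z)$. By~\eqref{eq:step} we have
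$g(x)\le\bar f$, and so
\[
f(x)-f(Y)\le\bigl(f(x)-g(x)\bigr)+\bigl(\bar f-f(Y)\bigr).
\]
The first bracket is nonnegative. For the second, Jensen's inequality
and~\eqref{eq:step} give
\[
\E\bigl(\bar f-f(Y)\bigr)^+\le\E\bigl(f(Z)-f(Y)\bigr)^+
=\bar f-\E\min\{f(Y),f(Z)\}\le\bar f-g(x).
\]
Hence $\E(f(x)-f(Y))^+\le f(x)+\bar f-2g(x)$. Adding
$\E(f(x)-f(Y))=f(x)-\bar f$ and multiplying by $\deg(x)$
gives~\eqref{eq:local}. When we sum~\eqref{eq:local} over $x$, each edge $xy$
contributes exactly $|f(x)-f(y)|$ to the left side. This
gives~\eqref{eq:global}.
\end{proof}

\section{Hitting and cover times for general graphs}

\begin{theorem}\label{thm:general}
On a connected graph with $n$ vertices and $m$ edges, $H(u,v)\le4m$ for all
$u,v$, and
\[
\Pr[\tau_u>t]\le n^3e^{-t/(4m)}.
\]
In particular, the cobra walk covers the graph in $O(m\log n)=O(n^2\log n)$
steps, in expectation and with high probability.
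\end{theorem}

\begin{proof}
Fix the target $v$ and let $Q_t=\sum_x\deg(x)q_t(x)$, so that $Q_0\le2m$. Any
vertex $u$ is joined to $v$ by a path, and $q_t(v)=0$. The triangle inequality
along this path and~\eqref{eq:global} give
\begin{equation}\label{eq:path}
q_t(u)\le\sum_{xy\in E}|q_t(x)-q_t(y)|\le2(Q_t-Q_{t+1}).
\end{equation}
Summing over $t$ gives $H(u,v)\le2Q_0\le4m$.

Multiplying~\eqref{eq:path} by $\deg(u)$ and summing over $u$ gives
$Q_t\le4m(Q_t-Q_{t+1})$, that is, $Q_{t+1}\le(1-\frac1{4m})Q_t$. Therefore
$q_t(u)\le Q_t\le n^2e^{-t/(4m)}$. A union bound over the $n$ targets completes
the proof.
\end{proof}

For a $d$-regular graph the theorem gives hitting times at most $2dn$ and cover
time $O(dn\log n)$. For fixed $d$, these imply the bounds $O(n^{2-1/d})$ and
$O(n^{2-1/d}\log n)$ of~\cite{MRR}.

\section{Tight bounds for grids}\label{sec:grid}

To replace the number of edges by the diameter, we repeat the last proof,
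discounting each vertex according to its distance from the target. Define
\[
K=\max_{y\in V}\;\sum_{x\in V}\deg(x)\,(2/3)^{\dist(x,y)} .
\]

\begin{theorem}\label{thm:growth}
On a connected graph of diameter $D$,
\[
\Pr[\tau_u>t]\le K^2(3/2)^{2D}e^{-t/(4K)}.
\]
In particular, the cobra walk covers the graph in $O(K(D+\log K))$ steps, in
expectation and with high probability.
\end{theorem}

\begin{proof}
Fix the target $v$. Let $w(x)=(2/3)^{\dist(x,v)}$ and
$W_t=\sum_xw(x)\deg(x)q_t(x)$, so that $W_0\le K$. Take~\eqref{eq:local} with
$f=q_t$ and $g=q_{t+1}$, multiply it by $w(x)$, and sum over $x$. An edge $xy$
with $q_t(x)\ge q_t(y)$ contributes $(2w(x)-w(y))(q_t(x)-q_t(y))$ to the left
side. Since $w(y)\le\frac32w(x)$, the first factor is at least $w(x)/2$. Hence
\begin{equation}\label{eq:weighted}
\sum_{xy\in E}\min\{w(x),w(y)\}\,|q_t(x)-q_t(y)|\le4(W_t-W_{t+1}).
\end{equation}

Take a breadth-first search tree rooted at $v$, and let $y^*$ be the parent of
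$y\ne v$. Then $q_t(x)$ is at most the sum of $|q_t(y)-q_t(y^*)|$ over the
vertices $y\ne v$ on the tree path from $x$ to $v$. For each such $y$ we have
$w(x)=(2/3)^{\dist(x,y)}w(y)$. Multiplying by $w(x)\deg(x)$, summing over $x$,
and exchanging the two sums, we obtain
\[
W_t\le K\sum_{y\ne v}w(y)\,|q_t(y)-q_t(y^*)|\le4K(W_t-W_{t+1}),
\]
where the last step is~\eqref{eq:weighted} restricted to the tree edges. Thus
$W_t\le Ke^{-t/(4K)}$, and
\[
q_t(u)\le W_t/w(u)\le K(3/2)^De^{-t/(4K)}.
\]
The definition of $K$ gives $|V|\le K(3/2)^D$, so a union bound over the targets
completes the proof.
\end{proof}

\begin{corollary}\label{cor:grid}
For fixed $d$, the cobra walk covers the grid $[0,n]^d$ in $O(n)$ steps, in
expectation and with high probability.
\end{corollary}

\begin{proof}
Here $D=dn$ and
$K\le2d\bigl(\sum_{j\in\mathbb Z}(2/3)^{|j|}\bigr)^d=2d\cdot5^d$.
\end{proof}

The order $n$ is optimal, since the cover time is at least the diameter.

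\section{Cover time in terms of conductance}

In this section $G$ is $d$-regular. Let $\partial S$ be the set of edges with
exactly one endpoint in $S$. The conductance $\phi$ is the largest number such
that
\begin{equation}\label{eq:phi}
|\partial S|\ge\phi d\min\{|S|,\,n-|S|\}\qquad\text{for all }S\subseteq V.
\end{equation}
Note that $0<\phi\le1$. The degree may grow with $n$, and $G$ may be bipartite.

\begin{theorem}\label{thm:cond}
The cobra walk covers a regular graph with $n$ vertices and conductance $\phi$
in $O(\phi^{-1}\log^2n)$ steps, in expectation and with high probability.
\end{theorem}

Fix the target $v$. We first show that a walk from a random starting vertex has
a constant chance of reaching $v$ quickly. Lemma~\ref{lem:key} then extends this
to every starting vertex.

\begin{lemma}\label{lem:many}
There is an integer $0\le t_0\le36\phi^{-1}\ln n$ with
$\sum_x(1-q_{t_0}(x))\ge n/8$.
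\end{lemma}

\begin{proof}
Following~\cite{CRR16}, let $A_0=\{v\}$. Given $A_j$, draw two fresh arrows from
every vertex, and let $A_{j+1}$ consist of $v$ and all vertices with an arrow
into $A_j$. Then $x\in A_t$ exactly when the cobra walk from $x$ that uses these
$t$ rounds of arrows in reverse order visits $v$ by time $t$. The rounds are
independent and identically distributed, so $\E|A_t|=\sum_x(1-q_t(x))$.

Condition on $A_t=A$. Put $a_x=|N(x)\cap A|/d$ and $\beta=\sum_xa_x(1-a_x)$. By
regularity, $\sum_xa_x=|A|$. The vertices $x\ne v$ belong to $A_{t+1}$
independently, with probabilities $a_x+a_x(1-a_x)\in[a_x,2a_x]$, and $v$ always
belongs to it. Hence
\begin{equation}\label{eq:moments}
\E|A_{t+1}|\ge|A|+\beta,\qquad\Var|A_{t+1}|\le2\beta .
\end{equation}

We claim that $\beta\ge\phi|A|/2$ if $|A|\le n/4$. Let $M=\{x:a_x\ge1/2\}$ and
$U=A\cup M$. Since $|M|\le2|A|$, we have $|A|\le|U|\le n-|A|$. An edge leaving
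$U$ either joins a vertex outside $M$ to a vertex of $A$, or joins a vertex of
$M$ to a vertex outside $A$. The claim now follows from~\eqref{eq:phi}:
\[
\phi d|A|\le|\partial U|\le d\sum_{x\notin M}a_x+d\sum_{x\in M}(1-a_x)\le2d\beta .
\]

Let $X_t=|A_t|+3$ and, still conditioning on $A_t=A$, let $\mu=\E X_{t+1}$. For
$z\ge4$ we have
\[
\ln\frac z\mu\ge1-\frac\mu z=\frac{z-\mu}{\mu}-\frac{(z-\mu)^2}{\mu z}
\ge\frac{z-\mu}{\mu}-\frac{(z-\mu)^2}{4\mu}.
\]
Take $z=X_{t+1}$ and use~\eqref{eq:moments}, which in particular gives
$\mu\ge X_t+\beta$. We obtain
\[
\E\ln\frac{X_{t+1}}{X_t}\ge\ln\frac{\mu}{X_t}-\frac{\beta}{2\mu}
\ge\frac{\beta}{X_t+\beta}-\frac{\beta}{2(X_t+\beta)}
=\frac{\beta}{2(X_t+\beta)}.
\]
The right side is always nonnegative. If $|A|\le n/4$, then
$X_t\le4|A|\le8\beta/\phi$, and the right side is at least $\phi/18$.

Now remove the conditioning and sum over $t$. Since $4\le X_t\le n+3$, we get
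\[
\frac{\phi}{18}\sum_{t\ge0}\Pr\bigl[|A_t|\le n/4\bigr]\le\ln\frac{n+3}{4}\le\ln n .
\]
So some $t_0\le36\phi^{-1}\ln n$ has $\Pr[|A_{t_0}|\le n/4]\le1/2$, and then
$\E|A_{t_0}|\ge n/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Let $f_t=(q_t-\frac{15}{16})^+$ and $F_t=\sum_xf_t(x)\le n/16$. The map
$s\mapsto(s-\frac{15}{16})^+$ is nondecreasing and convex. By
Lemma~\ref{lem:step} and Jensen's inequality, $f=f_t$ and $g=f_{t+1}$ therefore
satisfy~\eqref{eq:step}.

Let $t\ge t_0$. By Lemma~\ref{lem:many}, at least $n/16$ vertices have
$1-q_t(x)\ge1/16$, and $f_t$ vanishes on them. So by~\eqref{eq:phi}, each level
set $R_s=\{x:f_t(x)>s\}$ with $s\ge0$ satisfies
$|\partial R_s|\ge\phi d|R_s|/16$. Integrating over $s$ and
applying~\eqref{eq:global}, we find
\[
\frac{\phi d}{16}F_t\le\int_0^\infty|\partial R_s|\,ds
=\sum_{xy\in E}|f_t(x)-f_t(y)|\le2d\,(F_t-F_{t+1}).
\]
Thus $F_{t+1}\le(1-\phi/32)F_t$. Let $T=\lceil100\phi^{-1}\ln n\rceil$. Then
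$T-t_0\ge64\phi^{-1}\ln n$, so $F_T\le(n/16)\,n^{-2}\le1/32$. It follows that
$q_T(x)\le31/32$ for every $x$.

The active set is never empty. Hence, whatever has happened earlier, the walk
visits $v$ in each block of $T$ steps with probability at least $1/32$. A union
bound over the targets gives
\[
\Pr[\tau_u>t]\le n\,(31/32)^{\lfloor t/T\rfloor}\le2n\,e^{-t/(32T)},
\]
which is~\eqref{eq:tail} with $L\log B=O(\phi^{-1}\log^2n)$.
\end{proof}

\section{Conclusion}

The bounds for general graphs and grids use only the two properties
in~\eqref{eq:step}: more time cannot hurt, and two pebbles do at least as well
as the better one alone. Theorem~\ref{thm:growth} also shows that the cover time
is proportional to the diameter on every family of graphs with bounded $K$,
which adds to the examples sought in~\cite{MRR}. On grids our constant is
exponential in the dimension, and we have not tried to improve it.

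To our knowledge, the conjectured $O(n\log n)$ cover time for all
graphs~\cite{DPRR,MRR} is still open. It cannot follow from~\eqref{eq:step}
alone. Those inequalities also hold for the optimal miss probabilities of the
controlled walk of~\cite{GHSS}, and that walk needs order $n^2$ steps to reach a
pendant vertex attached to a clique.

\end{document}
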